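\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aut}{\mathrm{Aut}^{\otimes}}
\newcommand{\GG}{\mathbb{G}^{\Gamma}}
\newcommand{\FF}{\mathbb{F}^{\Gamma}}
\newcommand{\AG}{\mathbb{A}^{\Gamma}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Fi}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Rees}{\mathrm{Rees}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\reg}{\rho_{\mathrm{reg}}}
\newcommand{\regz}{\rho_{\mathrm{reg},0}}

\begin{document}

\title{Filtrations and Torsors}
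\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cornut's theorem which identifies the scheme
of $\Gamma$-filtrations of a reductive group with the filtrations on
its fiber functors, over any base and for any totally ordered
commutative group $\Gamma$. Filtrations are split by finitely many
steps of Newton's method, applied to a graded algebra built from the
regular representation. The one inclusion in the original statement
turns out to be an equality.
\end{abstract}

\maketitle

\section{Introduction}

To split a filtration on a vector space, one chooses complements. To
split a filtration on a fiber functor, one has to choose them in all
representations at once, compatibly with tensor products, and this is
a system of polynomial equations. We will see that the system is
smooth and homogeneous, and solve it one degree at a time.

Let $G$ be a reductive group over a scheme $S$ and let $\Gamma$ be a
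totally ordered commutative group. In \cite{Co}, Cornut attaches to
them an $S$-scheme $\FF(G)$, whose points over a field form the
vectorial Tits building when $\Gamma=\mathbb{R}$. The main result of
his Tannakian formalism \cite[Theorem 34]{Co} says that $G$, its
scheme $\GG(G)$ of $\Gamma$-graduations and $\FF(G)$ classify the
automorphisms, $\Gamma$-graduations and $\Gamma$-filtrations of
several fiber functors. This is the theorem that we reprove, as
theorem~\ref{thm:main} below. Its hard part is that every
$\Gamma$-filtration is locally split.

We know of three earlier approaches to this splitting over a general
base. Cornut's extends an argument of Deligne \cite[IV 2.4]{Sa}. It
first shows that the stabilizer of a filtration is a parabolic
subgroup, then reduces through isogenies to tori and adjoint groups,
and ends with computations in Grothendieck groups and root systems,
with a separate argument for $G_2$ in characteristic~$2$
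\cite[3.7--3.10]{Co}. Ziegler \cite{Zi2} treats smooth affine groups
with enough finite locally free representations over an affine base.
He reduces to his earlier theorem over a field \cite{Zi1}, using the
Gabriel--Quillen embedding, base change for tensor categories and
Lurie's Tannaka duality \cite{Lu}. Wedhorn \cite{We}, for
$\Gamma=\ZZ$, turns filtered fiber functors into $G$-bundles on the
stack $[\mathbb{A}^1/\mathbb{G}_m]$ by a reconstruction theorem of
Tonini. He compares them with their restriction to the origin by a
theorem of Alper, Hall and Rydh \cite{AHR} on henselian pairs of
stacks.

Our proof is closest to Wedhorn's: we also compare an equivariant
torsor with its fiber at the origin. For a general $\Gamma$, the
affine line has to be replaced by the spectrum of the monoid algebra
of $\{\gamma\geq0\}$. This need not be of finite type, and for
$\Gamma=\mathbb{R}$ the ideal of the origin is its own square, so that
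completing along it gives nothing. Our point is that no completion is
needed. A graded algebra of finite presentation has relations in
finitely many degrees, each step of Newton's method disposes of the
lowest remaining one, and so the process stops. We then apply this to
the regular representation alone, which makes Tannaka duality
unnecessary. The splitting theorem thus rests only on faithfully flat
descent and the definition of smoothness. It uses no stacks, no
structure theory and no prior case over a field.

The other ingredients are not new. The Rees construction is a standard
way to view filtrations as equivariant bundles, see for instance
\cite{Si}. Making a torsor out of the regular representation goes back
to Saavedra Rivano and Nori \cite{Sa,No}, see also \cite{Br}.
Equivariant forms of Hensel's lemma are classical \cite{BH}, and we
claim no novelty for lemma~\ref{lem:newton} when $\Gamma=\ZZ$. The
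formal reductions of sections~\ref{sec:reg} and~\ref{sec:base} are
those of \cite[3.4--3.6]{Co}. We prove them again, so that only
definitions are taken from \cite{Co}.

In section~\ref{sec:statement}, we recall these definitions and state
the theorem. Sections~\ref{sec:newton} to~\ref{sec:split} prove the
splitting theorem, for any smooth affine group.
Sections~\ref{sec:base} and~\ref{sec:stab} contain the little that is
needed about reductive groups, and section~\ref{sec:end} concludes.

\section{The Tannakian statement}\label{sec:statement}

\subsection{}
We write $R[\Gamma]=\oplus_\gamma Rt^\gamma$ for the group algebra and
set $\DD=\Spec\ZZ[\Gamma]$. A \emph{$\Gamma$-graduation} on a
quasi-coherent module or algebra $M$ is a grading
$M=\oplus_\gamma M_\gamma$, or equivalently an action of $\DD$
\cite[I 4.7.3]{SGA3}. A \emph{$\Gamma$-filtration} on $M$ is a family
of quasi-coherent subsheaves $\cF^\gamma$ which, locally for the fpqc
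topology, is of the form $\cF^\gamma=\oplus_{\eta\geq\gamma}M_\eta$.

\subsection{}
Let $G$ be a smooth affine group scheme over $S$. Let $\Rep(G)(S)$ be
the category of its representations $\rho$ on quasi-coherent sheaves
$V(\rho)$, and $\Rep^\circ(G)(S)$ the full subcategory of those which
are finite locally free. For an $S$-scheme $T$, the functor
$\rho\mapsto V_T(\rho)=V(\rho)_T$ on these categories is denoted by
$\omega_T$ and $\omega_T^\circ$ respectively.

A \emph{structure} $\cX$ on $\omega_T$ or $\omega_T^\circ$ is of one
of three kinds. It assigns to each $\rho$ a linear automorphism, a
$\Gamma$-graduation or a $\Gamma$-filtration $\cX(\rho)$ of
$V_T(\rho)$, subject to:
\begin{enumerate}
\item[(a)] Every morphism of representations is compatible with $\cX$.
\item[(b)] $\cX(\rho\otimes\sigma)=\cX(\rho)\otimes\cX(\sigma)$. For a
filtration $\cF$, this means that $\cF^\gamma(\rho\otimes\sigma)$ is
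the sum of the images of $\cF^\alpha(\rho)\otimes\cF^\beta(\sigma)$
for $\alpha+\beta=\gamma$.
\item[(c)] If $G$ acts trivially on $V(\rho)$, then $\cX(\rho)$ is
trivial: it is the identity, the graduation concentrated in degree
$0$, or the filtration defined by the latter.
\item[(d)] For a filtration $\cF$, each functor $\cF^\gamma$ is right
exact.
\end{enumerate}
A structure on $V_T$ (resp.\ $V_T^\circ$) consists of a structure
$\cX_X$ on the functor $\omega_X$ (resp.\ $\omega^\circ_X$) of the
group $G_X$ over $X$, for every $T$-scheme $X$, compatibly with
pull-backs.\footnote{For $V$ and $V^\circ$, \cite[3.2]{Co} asks for
exactness in (d) and omits (c). This is equivalent. A right exact
subfunctor of an exact functor is exact. Moreover (c) follows from (b)
for the unit object, and then in general from (a) and (d), since a
trivial representation is locally a quotient of a free one.}
For $\star\in\{V,V^\circ,\omega,\omega^\circ\}$, the structures of the
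three kinds form fpqc sheaves $\Aut(\star)$, $\GG(\star)$ and
$\FF(\star)$ on $S$, by descent of quasi-coherent sheaves.

\subsection{}
Let $\GG(G)$ be the sheaf of homomorphisms $\chi:\DD_T\to G_T$. A
point $g\in G(T)$ defines an automorphism of each $\star_T$. A point
$\chi\in\GG(G)(T)$ defines a graduation of each $\star_T$ by weight
spaces, thus also a filtration $\Fi(\chi)$. We say that these
structures \emph{come from $G$}.

Suppose that $G$ is reductive. Let $P_\chi$ be the unique parabolic
subgroup of $G_T$ which contains the centralizer of $\chi$ and whose
Lie algebra is the sum of the weight spaces of weight $\geq0$
\cite[XXVI 6.1]{SGA3}, and let $U_\chi$ be its unipotent radical. Then
$\FF(G)$ is the fpqc sheaf quotient of $\GG(G)$ by the relation
\begin{equation}\label{eq:rel}
P_\chi=P_{\chi'}\quad\text{and}\quad\chi\equiv\chi'\bmod U_\chi,
\end{equation}
see \cite[2.2]{Co}. A second definition, as the image of $\GG(G)$ in
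$\FF(V)$, is given in \cite[3.2]{Co}. They agree by
proposition~\ref{prop:rel} below. Finally, $G$ is \emph{isotrivial} if
it is split by a covering family of finite \'etale morphisms
$S'\to S$.

\begin{thm}\label{thm:main}
Let $G$ be a reductive group over a scheme $S$. The natural morphisms
give identifications
\[
\begin{array}{ccccccc}
G & = & \Aut(V) & = & \Aut(V^\circ) & = & \Aut(\omega),\\
\GG(G) & = & \GG(V) & = & \GG(V^\circ) & = & \GG(\omega),\\
\FF(G) & = & \FF(V) & = & \FF(V^\circ) & = & \FF(\omega).
\end{array}
\]
When $S$ is quasi-compact and $G$ is isotrivial, the three lines are
also equal to $\Aut(\omega^\circ)$, $\GG(\omega^\circ)$ and
$\FF(\omega^\circ)$ respectively.
\end{thm}

\noindent In \cite{Co}, the last equality of the display is obtained
only for an isotrivial $G$ over a quasi-compact $S$, with an inclusion
in general.

\section{Newton's method for graded algebras}\label{sec:newton}

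For a ring $R$, consider the $\Gamma$-graded ring
\[
\Lambda=\oplus_{\gamma\geq0}Rt^\gamma\subset R[\Gamma].
\]
Unless otherwise stated, $R$ is a $\Lambda$-algebra through
$t^\gamma\mapsto0$ for $\gamma>0$. We call the corresponding section
of $\AG=\Spec\Lambda$ the \emph{origin}.

\begin{lem}\label{lem:newton}
Let $C$ be a smooth $\Gamma$-graded $\Lambda$-algebra. Every graded
morphism of $\Lambda$-algebras $\epsilon:C\to R$ lifts to a graded
morphism of $\Lambda$-algebras $C\to\Lambda$.
\end{lem}

\begin{proof}
Since $C$ is graded and finitely presented, we may write
\[
C=\Lambda[x_1,\dots,x_n]/(f_1,\dots,f_m)
\]
with $x_i$ homogeneous of degree $d_i$ and $f_j$ homogeneous of degree
$e_j$. Say that $a\in\Lambda^n$ is an \emph{approximation} if each
$a_i$ belongs to $\Lambda_{d_i}$ and reduces to $\epsilon(x_i)$. For
instance, $a_i=\epsilon(x_i)$ is one. We want an approximation at
which all the $f_j$ vanish.

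For any approximation $a$, the element $f_j(a)\in\Lambda_{e_j}$
reduces to $0$ in $R$, so it vanishes if $e_j\leq0$. Suppose that some
$f_j(a)$ is nonzero. Put
\[
\delta=\delta(a)=\min\{e_j:f_j(a)\neq0\}>0\quad\text{and}\quad
J=t^\delta\Lambda .
\]
Then $a$ defines a morphism $C\to\Lambda/J$, which lifts to
$\Lambda/J^2$ by smoothness. By Taylor's formula, there are thus
$b_1,\dots,b_n\in J$ such that
\[
f_j(a)+{\textstyle\sum_i}\,\partial_if_j(a)\,b_i\in J^2
\qquad\text{for all }j.
\]
The ideals $J$ and $J^2$ are graded and $\partial_if_j(a)$ has degree
$e_j-d_i$. Taking components of degree $e_j$, we may therefore replace
each $b_i$ by its component of degree $d_i$. Now $a+b$ is an
approximation and every $f_j(a+b)$ lies in $J^2=t^{2\delta}\Lambda$.
So either they all vanish, or $\delta(a+b)>\delta(a)$. Since $\delta$
takes its values in $\{e_1,\dots,e_m\}$, we are done after at most $m$
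steps.
\end{proof}

\section{Reduction to the regular representation}\label{sec:reg}

\subsection{}\label{sub:cases}
In this section and the next, $G$ is smooth and affine over $S$,
$T=\Spec R$ is an affine $S$-scheme and $G_T=\Spec A$. Let $\reg$ be
the representation of $G$ on its Hopf algebra by right translations,
so that $V_T(\reg)=A$. We consider either structures on $\omega_T$, or
structures on $\omega^\circ_T$ under the following assumption:
\begin{enumerate}
\item[(H)] $S$ is quasi-compact and $\reg$ is a filtered union of
finite locally free subrepresentations $\cA_i$.
\end{enumerate}
In the second case, we extend a structure $\cX$ to all filtered unions
$\rho=\cup\rho_i$ of finite locally free subrepresentations by
$\cX(\rho)=\varinjlim\cX(\rho_i)$. These unions are flat and stable
under tensor products. Since $S$ is quasi-compact, a morphism from a
finite locally free representation to $\rho$ factors through some
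$\rho_i$. So the extension is well defined and satisfies (a), (b) and
(c). For a filtration, the $\cF^\gamma(\rho)$ form a non-increasing
exhaustive family of submodules of $V_T(\rho)$, which we do not need
to be locally split.

\subsection{}
Write $\rho_0$ for the trivial representation on $V(\rho)$. The
coaction of $\rho$ is a morphism of representations
$c_\rho:\rho\to\rho_0\otimes\reg$, of which the counit provides an
$\cO_S$-linear retraction. In particular, $c_\rho$ remains injective
over $T$. Let $\rho'$ be its cokernel. For a filtration $\cF$ and for
$\rho$ in $\Rep(G)(S)$, resp.\ $\Rep^\circ(G)(S)$, the sequence
\begin{equation}\label{eq:exact}
0\to\cF^\gamma(\rho)\to\cF^\gamma(\rho_0\otimes\reg)\to
\cF^\gamma(\rho')\to0
\end{equation}
is exact. In the first case, this is (d). In the second, $c_\rho$
factors through $\rho_0\otimes\cA_i$ for large $i$, with a cokernel
which is finite locally free because of the retraction. We apply (d)
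there and pass to the limit.

\begin{lem}\label{lem:det}
A structure $\cX$ is determined by $\cX(\reg)$.
\end{lem}

\begin{proof}
By (b) and (c), $\cX(\reg)$ determines $\cX(\rho_0\otimes\reg)$. The
latter induces $\cX(\rho)$ through the injection $c_\rho$, by (a) for
automorphisms and graduations, and by \eqref{eq:exact} for
filtrations.
\end{proof}

\begin{lem}\label{lem:rec}
$(1)$ An automorphism (resp.\ $\Gamma$-graduation) of the $R$-algebra
$A$ which is compatible with left translations is induced by a unique
$g\in G(T)$ (resp.\ $\chi\in\GG(G)(T)$), acting through $\reg$.

$(2)$ Every automorphism (resp.\ $\Gamma$-graduation) of the fiber
functor comes from a unique $g$ (resp.\ $\chi$).
\end{lem}

\begin{proof}
$(1)$ An automorphism $u$ of the $T$-scheme $G_T$ which commutes with
left translations is the right translation by $u(1)$. This holds over
any base, so an action of $\DD_T$ by such automorphisms is given by a
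unique homomorphism $\DD_T\to G_T$.

$(2)$ Apply (a), (b) and (c) to the unit $1\to\reg$, the
multiplication $\reg\otimes\reg\to\reg$ and the comultiplication
$\Delta=c_{\reg}:\reg\to\regz\otimes\reg$. This shows that $\cX(\reg)$
is as in $(1)$, and we conclude by lemma~\ref{lem:det}.
\end{proof}

\section{The Rees torsor and the splitting theorem}\label{sec:split}

\begin{thm}\label{thm:split}
Let $G$ be smooth and affine over $S$ and let $T$ be an affine
$S$-scheme. Every $\Gamma$-filtration $\cF$ on $\omega_T$ equals
$\Fi(\chi)$ for some $\chi:\DD_T\to G_T$. The same holds for
$\omega_T^\circ$ under $\mathrm{(H)}$.
\end{thm}

\subsection{}
The Rees module of $\cF(\rho)$ is the $\Lambda$-module
\[
\Rees(\rho)=\oplus_\gamma\,\cF^\gamma(\rho)\,t^{-\gamma}\subset
V_T(\rho)\otimes_RR[\Gamma],
\]
graded by the exponent of $t$. Inverting the $t^\gamma$ gives back
$V_T(\rho)\otimes_RR[\Gamma]$, since $\cF(\rho)$ is exhaustive.

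If $V_T(\rho)$ is flat over $R$, then $\Rees(\rho)$ is flat over
$\Lambda$. Indeed, if the filtration is split by $\oplus M_\eta$, then
$\Rees(\rho)=\oplus_\eta M_\eta t^{-\eta}\otimes_R\Lambda$. A
$\Gamma$-filtration is split after a faithfully flat extension of $R$,
and the extended filtrations of \ref{sub:cases} are filtered colimits
of $\Gamma$-filtrations on flat modules.

\subsection{}
Put $B=\Rees(\reg)$. The unit and multiplication of $\reg$ show that
$B$ is a graded $\Lambda$-subalgebra of $A[\Gamma]$. Since $A$ is flat
over $R$, (b) and (c) give
\[
\Rees(\regz\otimes\reg)=A\otimes_RB.
\]
Thus $\Delta$ restricts to a graded coaction $B\to A\otimes_RB$. In
other words, $E=\Spec B$ is a $\DD$-equivariant scheme over $\AG$,
with a left action of $G$ over $\AG$ which commutes with $\DD$.

\begin{lem}\label{lem:torsor}
The scheme $E$ is a $G$-torsor over $\AG$.
\end{lem}

\begin{proof}
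For $\rho=1$, \eqref{eq:exact} gives an exact sequence
\[
0\to\Lambda\to B\to\Rees(\reg/1)\to0.
\]
Its terms are flat over $\Lambda$, because $A$ and its direct summand
$A/R$ are flat over $R$. So $\Lambda\to B$ is flat and universally
injective, hence faithfully flat.

The map $B\otimes_\Lambda B\to\Rees(\reg\otimes\reg)$ is surjective by
(b). It is also injective: its source is flat, so embeds in its
localization at the $t^\gamma$, where the map becomes an isomorphism.
On the other hand, $a\otimes b\mapsto\Delta(a)(1\otimes b)$ is an
isomorphism of representations $\reg\otimes\reg\to\regz\otimes\reg$,
corresponding to the automorphism $(g,h)\mapsto(gh,h)$ of $G\times G$.
By (a), it induces an isomorphism
$B\otimes_\Lambda B\simeq A\otimes_RB$. This says that
$(g,e)\mapsto(ge,e)$ is an isomorphism
$G_T\times_TE\to E\times_{\AG}E$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:split}}
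Let $\overline E=\Spec\overline B$ be the fiber of $E$ at the origin.
Then
\[
E'=\overline E\times_T\AG=\Spec(\overline B\otimes_R\Lambda),
\]
with the diagonal action of $\DD$, is a second $\DD$-equivariant
$G$-torsor over $\AG$ with the same fiber at the origin. The sheaf $Y$
of isomorphisms of $G$-torsors $E'\to E$ is fpqc locally isomorphic to
$G$ over $\AG$. Affine schemes and smoothness descend along fpqc
coverings (\cite[VIII 2.1]{SGA1}, \cite[17.7.3]{EGA}), so $Y=\Spec C$
for a smooth $\Lambda$-algebra $C$. The group $\DD$ acts on $Y$ by
$u\mapsto d\circ u\circ d^{-1}$, compatibly with its action on $\AG$,
and this makes $C$ a graded $\Lambda$-algebra.

The identity of $\overline E$ is a $\DD$-fixed point of $Y$ above the
origin, that is, a graded morphism $C\to R$. By
lemma~\ref{lem:newton}, it extends to a $\DD$-equivariant section of
$Y\to\AG$. We thus obtain a $G$-equivariant isomorphism of graded
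$\Lambda$-algebras
\[
B\simeq\overline B\otimes_R\Lambda .
\]
In degree $-\gamma$, it identifies $\cF^\gamma(\reg)\,t^{-\gamma}$
with $\oplus_{\eta\geq\gamma}\overline B_{-\eta}\,t^{\eta-\gamma}$.
Now specialize all the $t^\gamma$ to $1$. We get an isomorphism of
$R$-algebras $A\simeq\overline B$, equivariant for left translations
on $A$, which takes $\cF^\gamma(\reg)$ to
$\oplus_{\eta\geq\gamma}\overline B_{-\eta}$. Let $A_\eta$ correspond
to $\overline B_{-\eta}$. Then $A=\oplus A_\eta$ is an algebra
graduation which is compatible with left translations and splits
$\cF(\reg)$. It is induced by some $\chi$ by lemma~\ref{lem:rec}, and
$\cF=\Fi(\chi)$ by lemma~\ref{lem:det}.\qed

\section{Finite \'etale extensions of the base}\label{sec:base}

\subsection{}\label{sub:chevalley}
By a \emph{Chevalley group} over $S$, we mean the base change of a
split reductive group $G_0$ over $\ZZ$. A reductive group is \'etale
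locally split, and a split one is a Chevalley group over each member
of a partition of the base into open and closed subschemes
\cite[XXII 2.3, 2.8, XXIII 5.2, XXV 1.2]{SGA3}.

\begin{lem}\label{lem:H}
A Chevalley group over a quasi-compact $S$ satisfies $\mathrm{(H)}$,
with subrepresentations $\cA_i$ which are pulled back from $\ZZ$.
\end{lem}

\begin{proof}
The Hopf algebra $A_0$ of $G_0$ is the filtered union of its
subcomodules $M$ of finite type over $\ZZ$ \cite[1.5]{Se}. The big
cell is a dense open subscheme of $G_0$ which is a product of copies
of $\mathbb{G}_a$ and $\mathbb{G}_m$ \cite[XXII 4.1.2]{SGA3}, so $A_0$
embeds in a free $\ZZ$-module. The subcomodule
$M'=\ker(A_0\to(A_0/M)\otimes\mathbb{Q})$, which has finite rank, is
therefore again of finite type. As $A_0/M'$ is flat, $M'\to A_0$
remains injective after any base change. Take the $M'_S$ for the
$\cA_i$.
\end{proof}

\subsection{}
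The next lemma brings isotrivial groups back to this case.

\begin{lem}\label{lem:etale}
Let $f:S'\to S$ be finite \'etale and let $T$ be an affine
$S'$-scheme. Every structure $\cX$ on the functor $\omega_T^\circ$ of
$G$ is the restriction along $f^*$ of a unique structure $\cX'$ on the
functor $\omega_T^\circ$ of $G_{S'}$.
\end{lem}

\begin{proof}
For $\tau$ in $\Rep^\circ(G)(S')$, $f_*\tau$ belongs to
$\Rep^\circ(G)(S)$. The diagonal of $f$ is open and closed, so $\tau$
is a direct summand of $f^*f_*\tau$. With (a), this gives uniqueness.

The multiplication $f_*\cO_{S'}\otimes f_*\tau\to f_*\tau$ is a
morphism of representations, whose first factor is trivial. By (a),
(b) and (c), $\cX(f_*\tau)$ is therefore compatible with the action of
$\cO(T\times_SS')$ on $V_T(f_*\tau)$. The graph of $T\to S'$ defines
an idempotent $e$ of this ring, with $eV_T(f_*\tau)=V_T(\tau)$. Let
$\cX'(\tau)$ be the restriction of $\cX(f_*\tau)$ to this summand.

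For filtrations, $\cX'(\tau)$ is again a $\Gamma$-filtration. Indeed,
by descent, a $\Gamma$-filtration on a finite projective module $M$ is
given by a flag
$M=\cF^{\gamma_1}\supset\dots\supset\cF^{\gamma_n}\supset0$ with
projective quotients, where $\gamma_1<\dots<\gamma_n$ and
$\cF^\gamma=\sum_{\gamma_i\geq\gamma}\cF^{\gamma_i}$. This description
passes to direct summands, and such a flag splits.

Since $f_*$ is exact and preserves trivial representations, $\cX'$
satisfies (a), (c) and (d). It restricts to $\cX$ because
$f_*f^*\sigma=f_*\cO_{S'}\otimes\sigma$. So (b) holds for
representations of the form $f^*\sigma$, and by (a) for their direct
summands, that is, for all $\tau$.
\end{proof}

\section{The stabilizer of a split filtration}\label{sec:stab}

Let now $G$ be reductive. We have to compare the two definitions of
$\FF(G)$. For a cocharacter $\lambda:\mathbb{G}_{m,T}\to G_T$, let
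$P_G(\lambda)$ and $U_G(\lambda)$ be the functors of those $g$ for
which $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ exists, resp.\ equals
$1$. Then $P_G(\lambda)$ is a parabolic subgroup with unipotent
radical $U_G(\lambda)$, whose Lie algebra is the sum of the weight
spaces of weight $\geq0$ \cite[Theorem 4.1.7 and \S5.2]{Con}.

\begin{lem}\label{lem:stab}
For $\chi:\DD_T\to G_T$, $P_\chi$ is the stabilizer of the filtration
$\cF=\Fi(\chi)$ on $V_T$, and $U_\chi$ is the subgroup of $P_\chi$
which acts trivially on all the quotients
$\Gr^\gamma_\cF=\cF^\gamma/\cup_{\eta>\gamma}\cF^\eta$.
\end{lem}

\begin{proof}
We may assume that $T=\Spec R$, and it is enough to consider points
$g\in G(R)$. Put $g_t=\chi(t)g\chi(t)^{-1}$ in $G(R[\Gamma])$, where
$t$ is the tautological point of $\DD$. Choose generators
$a_1,\dots,a_n$ of the algebra $A$ which lie in the augmentation ideal
and are homogeneous for conjugation by $\chi$, say
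$a_i(g_t)=t^{\gamma_i}a_i(g)$. Define closed subschemes of $G_T$ by
\[
P=\{a_i=0\text{ for }\gamma_i<0\}\quad\text{and}\quad
U=\{a_i=0\text{ for }\gamma_i\leq0\}.
\]
Then $g\in P$ if and only if $g_t\in G(\Lambda)$, and $g\in U$ if and
only if moreover $g_t$ equals $1$ at the origin. Both conditions can
be tested on the action of $g_t$ in all representations, as the
regular one shows. On a vector $v$ of weight $\gamma$, this action is
\[
g_tv={\textstyle\sum_\eta}\,t^{\eta-\gamma}(gv)_\eta .
\]
So $P$ is the stabilizer of $\cF$, and $U$ is the kernel of its action
on the $\Gr_\cF^\gamma$.

Since $A$ is finitely generated, $\chi$ factors through $\Spec R[N]$
for a finitely generated subgroup $N\subset\Gamma$ containing the
$\gamma_i$. A non-empty sum of positive elements is positive, so the
convex hull of the nonzero $|\gamma_i|$ in $N\otimes\mathbb{Q}$ does
not contain $0$. There is thus a linear form $\ell:N\to\ZZ$ such that
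$\ell(\gamma_i)$ and $\gamma_i$ have the same sign for all $i$. It
turns $\chi$ into a cocharacter $\lambda$ for which $a_i$ has degree
$\ell(\gamma_i)$. Therefore $P=P_G(\lambda)$ and $U=U_G(\lambda)$. The
$a_i$ span the dual of the Lie algebra, so the weights of $\chi$ on
the latter are among the $\gamma_i$, and its part of weight $\geq0$ is
the same for $\chi$ and $\lambda$. As $P$ contains the centralizer of
$\chi$, we obtain $P=P_\chi$ and $U=U_\chi$.
\end{proof}

\begin{prop}\label{prop:rel}
For $\chi,\chi':\DD_T\to G_T$, the relation \eqref{eq:rel} holds if
and only if $\Fi(\chi)=\Fi(\chi')$ on $V_T$.
\end{prop}

\begin{proof}
Put $\cF=\Fi(\chi)$. If $\Fi(\chi')=\cF$, then $\chi$ and $\chi'$ both
act on $\Gr^\gamma_\cF$ through $\gamma$, and \eqref{eq:rel} follows
from lemma~\ref{lem:stab}. If conversely \eqref{eq:rel} holds, the
same lemma shows that $\chi'$ preserves $\cF$ and acts on
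$\Gr_\cF^\eta$ through $\eta$. Let $v\neq0$ have weight $\gamma$ for
$\chi'$, in a representation over an affine $T$-scheme. Let $\eta$ be
the smallest weight of $\chi$ which occurs in $v$. Then $v\in\cF^\eta$
has a nonzero image in $\Gr^\eta_\cF$, so $\eta=\gamma$. Thus
$\Fi(\chi')^\gamma\subset\Fi(\chi)^\gamma$ for all $\gamma$, and
equality follows by symmetry.
\end{proof}

\section{Consequences}\label{sec:end}

\subsection{Proof of theorem~\ref{thm:main}}
By proposition~\ref{prop:rel}, $\FF(G)$ is the image of $\GG(G)$ in
$\FF(V)$. For each fiber functor $\star$ of the theorem, we have to
show that the morphisms of sheaves
\[
G\to\Aut(\star),\qquad\GG(G)\to\GG(\star),\qquad\FF(G)\to\FF(\star)
\]
are isomorphisms. It is enough to prove two assertions, \'etale
locally on an affine $S$-scheme $T$, with $G_T=\Spec A$:
\begin{enumerate}
\item[(i)] Every structure on $\star_T$ comes from $G$.
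\item[(ii)] Two structures coming from $G$ which agree on $\star_T$
also agree on $A$.
\end{enumerate}
Indeed (i) gives surjectivity, and (ii) gives injectivity: the
structure on $A$ determines $g$ or $\chi$ by lemma~\ref{lem:rec}, and
it determines the filtration $\Fi(\chi)$ on $V_T$ by
lemma~\ref{lem:det}, applied to $G_X$ for all affine $T$-schemes $X$.

For $\star=\omega$, (i) is lemma~\ref{lem:rec} and
theorem~\ref{thm:split}, and (ii) is trivial.

For $\star=\omega^\circ$, $S$ is quasi-compact and $G$ is isotrivial.
By \ref{sub:chevalley}, we may assume that $T\to S$ factors through a
finite \'etale $S'\to S$ over which $G$ is a Chevalley group.
Lemma~\ref{lem:etale} allows us to replace $S$ by $S'$, and then (H)
holds by lemma~\ref{lem:H}. So (i) is again lemma~\ref{lem:rec} and
theorem~\ref{thm:split}, and (ii) holds because
$A=\varinjlim V_T(\cA_i)$.

For $\star=V$ or $V^\circ$, everything depends only upon $G_T$. We may
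thus assume that $S=T$ and that $G$ is a Chevalley group. The previous
cases give (ii). They also show that for a structure $\cX$ on
$\star_T$, there is a structure $\mathcal{Y}$ coming from $G$ with
$\cX_T=\mathcal{Y}_T$. Let $X$ be an affine $T$-scheme. By
compatibility with pull-backs, $\cX_X$ and $\mathcal{Y}_X$ agree on
the regular representation of $G_X$; for $V^\circ$, they agree on each
$\cA_{i,X}$ and hence on their union. So $\cX_X=\mathcal{Y}_X$ by
lemma~\ref{lem:det}. Thus $\cX=\mathcal{Y}$, which proves (i).\qed

\subsection{}
We end with two by-products.

\begin{rem}
The stabilizer of any $\Gamma$-filtration as in theorem~\ref{thm:main}
is a parabolic subgroup, since it is locally a $P_\chi$ by
lemma~\ref{lem:stab}. In \cite{Co}, this is proved first, as a step
towards the splitting theorem.
\end{rem}

\begin{rem}
For $\omega$ and $V$, the proofs of (i) and (ii) need neither
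reductivity nor an \'etale localization. For any smooth affine group
$G$ over any $S$, we thus have $\FF(V)=\FF(\omega)$, and
$\GG(G)(T)\to\FF(V)(T)$ is surjective for every affine $S$-scheme $T$.
\end{rem}

\end{document}
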